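\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\shp}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Hz}{\widehat{\mathfrak{H}}^{0}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{The Shuffle Product Formula for a $q$-Analogue\\
of Multiple Harmonic Series without Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Takeyama's theorem that his extended $q$-analogue of
multiple zeta values is multiplicative for the integral shuffle product.
No Jackson integral, Rota--Baxter identity or partial fraction expansion is used.
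Two endomorphisms of the shuffle algebra, which change only the first letter of a word, show that
the error in the product formula is a power series invariant under $t\mapsto qt$, and hence zero.
They also yield the associativity of the product.
\end{abstract}

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of Takeyama's
paper~\cite{T1}, the integral shuffle product formula for a $q$-analogue of multiple zeta values.

A product of two multiple zeta values (MZVs) can be expanded either from their series or from their
iterated integrals.
Hoffman~\cite{H} encoded these expansions as two products of words, and comparing them gives the
\emph{double shuffle relations}.
For $0<|q|<1$ and positive integers $k_1,\dots,k_r$ with $k_1\ge2$, the $q$-analogue of MZVs studied
in~\cite{B,KKW,Z1} is
\begin{gather*}
\zeta_q(k_1,\dots,k_r):=\sum_{n_1>\cdots>n_r>0}\;\prod_{i=1}^{r}\frac{q^{(k_i-1)n_i}}{[n_i]^{k_i}},
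\qquad
[n]:=\frac{1-q^n}{1-q}.
\end{gather*}
Takeyama admitted $q^n/[n]$ as a further factor, and showed that the resulting series multiply
according to both a harmonic product and an integral shuffle product
(Theorems~\ref{thm:harmonic} and~\ref{thm:shuffle} below).
The difficulty lies in the second statement.
Its proof in \cite[Sections~2.4--2.6]{T1} constructs a third product and five auxiliary maps, and
identifies the third product with the integral shuffle product by a long case analysis.

Shorter proofs of such formulas came from Rota--Baxter operators.
The method is due to Castillo Medina, Ebrahimi-Fard and Manchon~\cite{CEM}, and was carried over to
the present setting by Zhao~\cite{Z2} and Singer~\cite{S1,S2}.
The shuffle product can also be recovered from the harmonic product by duality~\cite{EMS}.
The simplest proof known to us is the two-letter form of the Rota--Baxter argument, given in
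\cite[Section~2.2]{T2} and \cite[Section~3.2]{T3}.
It has the following steps.
\begin{enumerate}\itemsep=0pt
\item[(i)] Let two letters $a$ and $b$ act on a suitable space of functions, by the Jackson sum
$(af)(t)=(1-q)\sum_{j\ge1}f(q^jt)$ and by multiplication by $t/(1-t)$.
\item[(ii)] Represent the $q$-analogue of multiple polylogarithms by iterating these operators.
\item[(iii)] Establish the Rota--Baxter identity for the product $(af)(ag)$.
\item[(iv)] Deduce the product formula by induction, distinguishing the first letters.
\end{enumerate}
The product of~\cite{T1} is defined on three letters $x$, $y$, $\rho$.
To reach the theorem as stated there, one must also check that the substitution $x\mapsto a$,
$y\mapsto(a+\hbar)b$, $\rho\mapsto\hbar b$ respects the products.

Our proof needs no summation operator, no iterated representation and no change of alphabet, and it
never expands a product of two polylogarithms.
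The recursion that defines the integral shuffle product shows in two lines that two maps $\pi$ and
$\sigma$, which alter only the first letter of a word, are multiplicative (Lemma~\ref{lem:endo}).
The polylogarithms satisfy $L_{\pi(w)}(t)=L_{\sigma(w)}(qt)$ term by term (Lemma~\ref{lem:L}).
An induction that treats all letters alike then shows that the error in the product formula is
invariant under $t\mapsto qt$, so that it vanishes.
Thus the only fact about products of series that replaces (iii) is that $t\mapsto qt$ preserves them.
The same two maps give the associativity of the product, which is obtained case by case
in~\cite{T1} and from a general criterion in~\cite{Sa}.

Several ingredients are borrowed.
Lemma~\ref{lem:rho} and its proof are from~\cite{T1}, as is the idea of concluding from the
uniqueness of the solution of a $q$-difference equation.
The series $L_w$ are normalized as in~\cite{T2}.
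Lemma~\ref{lem:endo} is a relative of the classical fact that deleting a given first letter is a
derivation of the ordinary shuffle product, and of the weighted derivations on mixable shuffle
algebras of Guo and Keigher~\cite{GK}.
What we add is the pair $(\pi,\sigma)$ and the argument built on it.
No result from the literature is assumed.

Section~\ref{sec:products} recalls the definitions and proves both product formulas.
In Section~\ref{sec:consequences} we deduce the double shuffle relations and the associativity.

\section{Product formulas}\label{sec:products}

\subsection{Words and $q$-series}

We use the notation of~\cite{T1}.
Put $\cC:=\mathbb{Q}[\hbar]$ and $\fH:=\cC\langle x,y,\rho\rangle$, and write
\begin{gather*}
\xi:=y-\rho,\qquad z_k:=x^{k-1}y\quad(k\ge1),\qquad A:=\{\xi,z_1,z_2,\dots\}.
\end{gather*}
A \emph{word} is a monomial in $x$, $y$, $\rho$.
Call it \emph{good} if every $x$ in it is immediately followed by $x$ or $y$.
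A good word stays good when its first letter is deleted.
The good words are exactly the products of $\rho,z_1,z_2,\dots$, and the factorization is unique.
Since $\rho=z_1-\xi$, their $\cC$-span $\fH^1$ is the algebra freely generated by $A$.
Let $\fz$ be the $\cC$-span of $A$, and let
\begin{gather*}
\Hz:=\cC+\xi\fH^1+\sum_{k\ge2}z_k\fH^1.
\end{gather*}

Throughout, $q$ is a complex number with $0<|q|<1$, and $\hbar$ acts on $\mathbb{C}$ as $1-q$.
For $n\ge1$ let $u\mapsto I_u(n)$ be the $\cC$-linear map $\fz\to\mathbb{C}$ with
\begin{gather*}
I_\xi(n):=\frac{q^n}{[n]},\qquad I_{z_k}(n):=\frac{q^{(k-1)n}}{[n]^k}.
\end{gather*}
In particular $I_\rho(n)=1-q$.
The $\cC$-linear map $Z_q\colon\Hz\to\mathbb{C}$ is given by $Z_q(1):=1$ and
\begin{gather*}
Z_q(u_1\cdots u_r):=\sum_{n_1>\cdots>n_r>0}\;\prod_{i=1}^{r}I_{u_i}(n_i),
\qquad u_i\in A,\quad u_1\ne z_1.
\end{gather*}
Each $I_{u_i}(n)$ is bounded in $n$ and $I_{u_1}(n)=O(|q|^n)$, so the convergence is absolute.

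\subsection{The harmonic product}

This subsection is needed only for the double shuffle relations.
Let $\circ$ be the symmetric $\cC$-bilinear operation on $\fz$ with
\begin{gather*}
z_k\circ z_l=z_{k+l}+\hbar z_{k+l-1},\qquad \xi\circ z_k=z_{k+1},\qquad \xi\circ\xi=z_2-\hbar\xi.
\end{gather*}
The identity $q^n+(1-q)[n]=1$ gives $I_{u\circ v}(n)=I_u(n)I_v(n)$.
The \emph{harmonic product} is the $\cC$-bilinear product on $\fH^1$ with unit $1$ such that
\begin{gather*}
uw*vw'=u(w*vw')+v(uw*w')+(u\circ v)(w*w'),\qquad u,v\in A,\quad w,w'\in\fH^1.
\end{gather*}
It preserves $\Hz$, because $z_1$ does not occur in $u\circ v$ when $u,v\in A\setminus\{z_1\}$.

\begin{theorem}[{\cite[Theorem~1]{T1}}]\label{thm:harmonic}
The equality $Z_q(w*w')=Z_q(w)Z_q(w')$ holds for all $w,w'\in\Hz$.
\end{theorem}

\begin{proof}
Define linear maps $T_n$ on $\mathbb{C}\otimes_{\cC}\fH^1$ by $T_n(1)=1$ and
$T_n(uw)=uw+I_u(n)w$ for $u\in A$.
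They respect $*$, since
\begin{align*}
T_n(uw*vw')&=uw*vw'+I_u(n)(w*vw')+I_v(n)(uw*w')+I_u(n)I_v(n)(w*w')\\
&=T_n(uw)*T_n(vw').
\end{align*}
Taking the constant term is multiplicative as well.
For $w\in\Hz$ the constant term of $T_1T_2\cdots T_N(w)$ is the part of $Z_q(w)$ with $n_1\le N$.
Now let $N\to\infty$.
\end{proof}

\subsection{The integral shuffle product and two endomorphisms}

The \emph{integral shuffle product} is the $\cC$-bilinear product on $\fH$ with unit $1$ such that
\begin{gather}
uw\shp vw'=u(w\shp vw')+v(uw\shp w')+\alpha(u,v)(w\shp w')
\label{eq:rec}
\end{gather}
for $u,v\in\{x,y,\rho\}$ and $w,w'\in\fH$, where $\alpha$ is symmetric and
\begin{gather}
\alpha(x,x)=\hbar x,\qquad \alpha(x,y)=0,\qquad \alpha(y,y)=-y\rho,\qquad \alpha(u,\rho)=-u\rho.
\label{eq:alpha}
\end{gather}
The recursion is symmetric in the two factors, so $\shp$ is commutative.

We shall treat $\rho$ as a scalar.
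Let the commutative ring $\cR:=\cC[\rho]$ act on $\fH$ and on $\fH^1$ by left multiplication.

\begin{lemma}\label{lem:rho}
The product $\shp$ is $\cR$-bilinear.
\end{lemma}

\begin{proof}
By commutativity it is enough to show $\rho w\shp w'=\rho(w\shp w')$ for every word $w'$.
This is clear for $w'=1$.
If it holds for $w'$, then for any letter $v$
\begin{gather*}
\rho w\shp vw'=\rho(w\shp vw')+v(\rho w\shp w')-v\rho(w\shp w')=\rho(w\shp vw').
\qedhere
\end{gather*}
\end{proof}

Define $\cC$-linear maps $\pi,\sigma\colon\fH\to\fH$ by $\pi(1)=\sigma(1)=1$ and
\begin{alignat*}{3}
\pi(xw)&=xw,&\qquad \pi(yw)&=(y-\rho)w,&\qquad \pi(\rho w)&=0,\\
\sigma(xw)&=(x+\hbar)w,&\qquad \sigma(yw)&=yw,&\qquad \sigma(\rho w)&=0.
\end{alignat*}
Each $\tau\in\{\pi,\sigma\}$ has the form
\begin{gather}
\tau(uw)=uw+\bar u\,w,\qquad u\in\{x,y,\rho\},\quad \bar u\in\cR,
\label{eq:tau}
\end{gather}
where $(\bar x,\bar y,\bar\rho)$ is $(0,-\rho,-\rho)$ for $\pi$ and $(\hbar,0,-\rho)$ for $\sigma$.

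\begin{lemma}\label{lem:endo}
The maps $\pi$ and $\sigma$ respect the product $\shp$.
\end{lemma}

\begin{proof}
Both triples satisfy
\begin{gather*}
\bar x\bar x=\hbar\bar x,\qquad \bar x\bar y=0,\qquad \bar y\bar y=-\bar y\rho,\qquad
\bar u\bar\rho=-\bar u\rho.
\end{gather*}
In view of \eqref{eq:alpha}, this says that putting a bar on the first letter of $\alpha(u,v)$ gives
$\bar u\bar v$.
Applying $\tau$ to \eqref{eq:rec} and using Lemma~\ref{lem:rho}, we therefore get
\begin{align*}
\tau(uw\shp vw')&=uw\shp vw'+\bar u(w\shp vw')+\bar v(uw\shp w')+\bar u\bar v(w\shp w')\\
&=(uw+\bar uw)\shp(vw'+\bar vw')=\tau(uw)\shp\tau(vw').
\qedhere
\end{align*}
\end{proof}

For $u\in\fz$ we have $\tau(uw)=\tau(u)w$, and the values on the generators of $\fH^1$ are
\begin{gather}
\begin{array}{c|ccc}
u&\rho&z_1&z_k\ \ (k\ge2)\\ \hline
\pi(u)&0&\xi&z_k\\
\sigma(u)&0&z_1&z_k+\hbar z_{k-1}
\end{array}
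\label{eq:table}
\end{gather}
Hence $\pi(\fH^1)=\Hz$ and $\sigma(\fH^1)\subset\fH^1$.
Next we check that $Z_q(w\shp w')$ is defined.

\begin{proposition}\label{prop:closed}
Both $\fH^1$ and $\Hz$ are closed under $\shp$.
\end{proposition}

\begin{proof}
Since $\Hz=\pi(\fH^1)$, Lemma~\ref{lem:endo} reduces the claim to $\fH^1$.
Put $\fm:=x\fH+y\fH$.
Then $\fm\shp\fm\subset\fm$ by \eqref{eq:rec}, and $x(\fH^1\cap\fm)\subset\fH^1$ by the definition
of a good word.

We use induction on the total length of two good words.
By Lemma~\ref{lem:rho} we may assume that they are $uw$ and $vw'$ with $u,v\in\{x,y\}$.
The three products on the right of \eqref{eq:rec} lie in $\fH^1$ by the induction hypothesis, and
left multiplication by $y$ or $y\rho$ preserves $\fH^1$.
Moreover $u=x$ forces $w\in\fm$, and $v=x$ forces $w'\in\fm$.
So a factor $x$ or $\hbar x$ occurs in \eqref{eq:rec} only in front of an element of
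$\fH^1\cap\fm$.
\end{proof}

We can now state the main theorem.

\begin{theorem}[{\cite[Theorem~2]{T1}}]\label{thm:shuffle}
The equality $Z_q(w\shp w')=Z_q(w)Z_q(w')$ holds for all $w,w'\in\Hz$.
\end{theorem}

\subsection{The $q$-shift of multiple polylogarithms}

Let $w\mapsto L_w$ be the $\cC$-linear map from $\fH^1$ to the ring $\mathbb{C}[[t]]$ of formal
power series with $L_1:=1$ and
\begin{gather*}
L_{u_1\cdots u_r}(t):=\sum_{n_1>\cdots>n_r>0}t^{n_1}\prod_{i=1}^{r}I_{u_i}(n_i)
\end{gather*}
for $u_i\in A$.
By multilinearity the same formula holds for all $u_i\in\fz$.
We make $\mathbb{C}[[t]]$ an $\cR$-algebra by sending $\hbar$ to $1-q$ and $\rho$ to
$(1-q)t/(1-t)$.

\begin{lemma}\label{lem:L}
The map $w\mapsto L_w$ is $\cR$-linear, and $L_{\pi(w)}(t)=L_{\sigma(w)}(qt)$ for all $w\in\fH^1$.
\end{lemma}

\begin{proof}
The first claim follows from $\sum_{n>m}I_\rho(n)t^n=\frac{(1-q)t}{1-t}\,t^m$ for $m\ge0$.
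For the second it suffices that $I_{\pi(u)}(n)=q^nI_{\sigma(u)}(n)$ in each column
of~\eqref{eq:table}.
This is immediate for $\rho$ and $z_1$.
For $z_k$ with $k\ge2$ it is the identity $1=q^n+(1-q)[n]$ multiplied by $I_{z_k}(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shuffle}}

For $w,w'\in\fH^1$ put
\begin{gather*}
D(w,w'):=L_{w\shp w'}-L_wL_{w'}\in\mathbb{C}[[t]].
\end{gather*}
By Lemmas~\ref{lem:rho} and~\ref{lem:L} the map $D$ is $\cR$-bilinear.
By Lemmas~\ref{lem:endo} and~\ref{lem:L} it satisfies
\begin{gather}
D\big(\pi(w),\pi(w')\big)(t)=D\big(\sigma(w),\sigma(w')\big)(qt).
\label{eq:shift}
\end{gather}

We show that $D(w,w')=0$ for good words $w$, $w'$, by induction on their total length.
This is clear if one of them is empty, so suppose that neither is.
By \eqref{eq:tau}, each of $\pi$ and $\sigma$ adds to a non-empty good word an $\cR$-multiple of a
shorter good word.
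By bilinearity and the induction hypothesis, the added terms contribute nothing to either side
of~\eqref{eq:shift}.
Hence $f:=D(w,w')$ satisfies
\begin{gather*}
f(t)=f(qt).
\end{gather*}
As $q^n\ne1$ for $n\ge1$, the series $f$ is constant.
Its constant term is $0$, because $w$, $w'$ and $w\shp w'$ involve only non-empty words.
Thus $L_{w\shp w'}=L_wL_{w'}$ for all $w,w'\in\fH^1$.

If $w,w'\in\Hz$, then $w\shp w'\in\Hz$ by Proposition~\ref{prop:closed}.
The three series then converge absolutely at $t=1$, where the identity reads
$Z_q(w\shp w')=Z_q(w)Z_q(w')$.
\qed

\section{Consequences}\label{sec:consequences}

\subsection{Double shuffle relations}

Give each of $x$, $y$, $\rho$, $\hbar$ weight one, and put $\bar Z_q(w):=(1-q)^{-d}Z_q(w)$ for
$w\in\Hz$ homogeneous of weight~$d$.
The recursions for $*$ and $\shp$ are homogeneous for this grading.
Subtracting the formulas of Theorems~\ref{thm:harmonic} and~\ref{thm:shuffle} gives the following
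relations.

\begin{theorem}[{\cite[Theorem~3]{T1}}]
Let $w,w'\in\Hz$ be homogeneous of total weight $d$.
Then $w*w'-w\shp w'$ lies in the weight $d$ part of $\Hz$ and is annihilated by $\bar Z_q$.
\end{theorem}

\subsection{Associativity}

We have not used the associativity of $\shp$.
It follows from the argument that proved Theorem~\ref{thm:shuffle}.

\begin{proposition}[{\cite[Proposition~1]{T1}}]
The algebra $(\fH,\shp)$ is associative.
\end{proposition}

\begin{proof}
The expression $E:=(w_1\shp w_2)\shp w_3-w_1\shp(w_2\shp w_3)$ is $\cR$-trilinear by
Lemma~\ref{lem:rho}.
We show by induction on the total length that it vanishes on words.
This is immediate if some $w_i$ is empty or begins with $\rho$.
Otherwise all the $w_i$ lie in $\fm$, so that $E=xE_1+yE_2$ with $E_1,E_2\in\fH$.
Lemma~\ref{lem:endo}, formula \eqref{eq:tau} and the induction hypothesis give
$\sigma(E)=E$ and $\pi(E)=E$.
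These equalities say $\hbar E_1=0$ and $\rho E_2=0$.
Hence $E=0$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{B}
Bradley D.M., Multiple $q$-zeta values, \textit{J.~Algebra} \textbf{283} (2005), 752--798,
math.QA/0402093.

\bibitem{CEM}
Castillo Medina J., Ebrahimi-Fard K., Manchon D., Unfolding the double shuffle structure of
$q$-multiple zeta values, \textit{Bull. Aust. Math. Soc.} \textbf{91} (2015), 368--388,
arXiv:1310.1330.

\bibitem{EMS}
Ebrahimi-Fard K., Manchon D., Singer J., Duality and ($q$-)multiple zeta values,
\textit{Adv. Math.} \textbf{298} (2016), 254--285, arXiv:1512.00753.

\bibitem{GK}
Guo L., Keigher W., On differential Rota--Baxter algebras, \textit{J.~Pure Appl. Algebra}
\textbf{212} (2008), 522--540, math/0703780.

\bibitem{H}
Hoffman M.E., The algebra of multiple harmonic series, \textit{J.~Algebra} \textbf{194} (1997),
477--495.

\bibitem{KKW}
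Kaneko M., Kurokawa N., Wakayama M., A variation of Euler's approach to values of the Riemann zeta
function, \textit{Kyushu J.~Math.} \textbf{57} (2003), 175--192.

\bibitem{Sa}
Satoh M., Generalized quasi-shuffle products, arXiv:2303.12386.

\bibitem{S1}
Singer J., On $q$-analogues of multiple zeta values, \textit{Funct. Approx. Comment. Math.}
\textbf{53} (2015), 135--165.

\bibitem{S2}
Singer J., On Bradley's $q$-MZVs and a generalized Euler decomposition formula,
\textit{J.~Algebra} \textbf{454} (2016), 92--122.

\bibitem{T1}
Takeyama Y., The algebra of a $q$-analogue of multiple harmonic series, \textit{SIGMA} \textbf{9}
(2013), 061, 15~pages, arXiv:1306.6164.

\bibitem{T2}
Takeyama Y., Derivations on the algebra of multiple harmonic $q$-series and their applications,
\textit{Ramanujan~J.}, doi:10.1007/s11139-019-00139-y, arXiv:1806.04837.

\bibitem{T3}
Takeyama Y., A $q$-analogue of symmetric multiple zeta value, \textit{Ramanujan~J.},
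doi:10.1007/s11139-023-00755-9, arXiv:2301.12650.

\bibitem{Z1}
Zhao J., Multiple $q$-zeta functions and multiple $q$-polylogarithms, \textit{Ramanujan~J.}
\textbf{14} (2007), 189--221, math.QA/0304448.

\bibitem{Z2}
Zhao J., Uniform approach to double shuffle and duality relations of various $q$-analogs of multiple
zeta values via Rota--Baxter algebras, arXiv:1412.8044.

\end{thebibliography}

\end{document}
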